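\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\mad}{mad}

\title{A short proof for strong edge coloring\\ of planar graphs of girth six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hud\'ak, Lu\v zar, Sot\'ak and \v Skrekovski proved that every planar graph of girth at least $6$ and maximum degree $\Delta\ge4$ has a strong edge coloring with $3\Delta+6$ colors. We prove a stronger statement in less than a page: for every $\Delta$ and every graph of maximum average degree less than $3$, greedy coloring in a suitable order needs only $3\Delta+1$ colors. Separately, we shorten the proof of their companion result that nine colors suffice for subcubic planar graphs of girth at least $6$.
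\end{abstract}

\section{Introduction}

Graphs are finite and simple. Two distinct edges \emph{see} each other if they share an end or are joined by an edge. This relation depends only on the subgraph induced by their ends. An edge coloring is \emph{strong} if edges that see each other get different colors, and $\chi'_s(G)$ is the least number of colors in a strong edge coloring of $G$. We write $\mad(G)$ for the largest average degree of a nonempty subgraph of $G$.

\paragraph{Known results.}
Faudree, Gy\'arf\'as, Schelp and Tuza~\cite{FGST} proved that $\chi'_s\le4\Delta+4$ for planar graphs of maximum degree $\Delta$. The main theorem of Hud\'ak, Lu\v zar, Sot\'ak and \v Skrekovski~\cite{HLSS} states that
\[
\chi'_s(G)\le3\Delta+6\quad\text{if $G$ is planar, has girth at least $6$, and $\Delta\ge4$.}
\]
(The journal version is quoted in~\cite{Cr,RW} with the bound $3\Delta+5$.) Bensmail, Harutyunyan, Hocquard and Valicov~\cite{BHHV} improved the bound to $3\Delta+1$, as did Ruksasakchai and Wang in the first version of~\cite{RW}. Under the weaker hypothesis $\mad(G)<3$, Ruksasakchai and Wang~\cite{RW} proved the bound $3\Delta+1$ for $\Delta\le4$, also for list coloring. Under the same hypothesis, Choi, Kim, Kostochka and Raspaud~\cite{CKKR} proved the bound $3\Delta$ for $\Delta\ge7$ and announced it for $\Delta=6$.

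\paragraph{What is new.}
Our contribution is a short proof, from first principles, of the following statement.

\begin{theorem}\label{main}
Let $G$ have maximum degree at most $\Delta$ and $\mad(G)<3$. Then every nonempty set $F\subseteq E(G)$ contains an edge that sees at most $3\Delta$ edges of $F$.
\end{theorem}

\begin{corollary}\label{cor}
Every such graph satisfies $\chi'_s(G)\le3\Delta+1$, and can be strongly edge colored from arbitrary lists of size $3\Delta+1$. In particular, this holds for every planar graph of girth at least $6$.
\end{corollary}

\begin{proof}
Starting with $F=E(G)$, repeatedly remove from $F$ an edge given by Theorem~\ref{main}. Color the edges greedily in the reverse order. For the last assertion, a planar graph of girth at least $6$ on $n$ vertices is a forest or has at most $\frac32(n-2)$ edges, by Euler's formula. The same holds for its subgraphs, so its maximum average degree is less than $3$.
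\end{proof}

Corollary~\ref{cor} contains the main theorems of~\cite{HLSS} and~\cite{BHHV}, and removes the restriction $\Delta\le4$ from the result of~\cite{RW}. It does not recover the last color saved in~\cite{CKKR} for $\Delta\ge7$.

The proof in the arXiv version of~\cite{HLSS} uses five reducibility lemmas, seven discharging rules, charges on vertices and faces, and six cases according to degree. The proof in~\cite{BHHV} uses nine reducible configurations, six rules, and an external theorem for $\Delta\le3$. The proof in~\cite{CKKR} combines discharging with a potential function. Our proof applies one inequality twice and has one discharging rule. It uses no faces and no recoloring, and it treats all degrees above two together.

The proof grew out of those in~\cite{HLSS,BHHV}. Two changes make it short. First, we work with a set $F$ of edges instead of partial colorings. Second, a single threshold replaces the special vertex types of those papers: we ask whether a vertex can give $\frac12$ to each neighbor of degree at most two and still keep charge $3$. As in~\cite{CKKR}, leaves are discarded before the average degree is computed.

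Section~\ref{sec:main} proves Theorem~\ref{main}. Section~\ref{sec:cubic}, which is independent of it, gives a shorter proof of the subcubic theorem of~\cite{HLSS}.

\section{Proof of the main theorem}\label{sec:main}

Suppose that every edge of $F$ sees more than $3\Delta$ edges of $F$. Delete all vertices incident with no edge of $F$. This preserves the hypotheses and does not change which edges of $F$ see each other. Let $f(x)$ be the number of edges of $F$ at $x$, so that now $1\le f(x)\le d(x)\le\Delta$. Every edge seen by $uv$ has an end in $N(u)-v$ or in $N(v)-u$. Hence
\begin{equation}\label{key}
\sum_{x\in N(u)-v}f(x)\;+\sum_{x\in N(v)-u}f(x)\;>\;3\Delta
\qquad\text{for every }uv\in F.
\end{equation}

Call a vertex \emph{small} if its degree is at most $2$, and \emph{large} otherwise. A small vertex exists because $\mad(G)<3$. If $\Delta\le3$, then for an edge of $F$ at a small vertex the left side of~\eqref{key} has at most three terms, which is impossible. So $\Delta\ge4$.

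A vertex with $r$ large and $s$ small neighbors is \emph{rich} if $2r+s\ge6$, and \emph{poor} otherwise. Note that rich vertices are large, and that poor vertices have $r\le2$.

\medskip\noindent
\textbf{Step 1.} \emph{No edge of $F$ joins a small vertex $u$ to a poor vertex $v$.}

Indeed, let $v$ have $r$ large and $s\le5-2r$ small neighbors. The left side of~\eqref{key} would be at most
\[
\Delta+r\Delta+2(s-1)\;\le\;(r+1)\Delta+4(2-r)\;\le\;3\Delta .
\]
This proves Step 1. It has two consequences.
\begin{itemize}
\item[(a)] Every edge of $F$ at a small vertex leads to a rich vertex. In particular, every small vertex has a rich neighbor.
\item[(b)] Every edge of $F$ at a poor vertex $w$ leads to a large vertex. In particular, $f(w)\le2$.
\end{itemize}

Give each vertex a charge equal to its degree, and apply one rule: \emph{each small vertex takes a total of $1$ from its rich neighbors, in equal shares.}

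\medskip\noindent
\textbf{Step 2.} \emph{Every rich vertex $v$ keeps charge at least $3$.}

Let $v$ have $r$ large neighbors, $a$ small neighbors whose only rich neighbor is $v$, and $b$ small neighbors with two rich neighbors. Then $v$ keeps $r+b/2$. Suppose that $2r+b\le5$. Then $r\le2$, and $a\ge1$ because $v$ is rich. By~(a), each of these $a$ neighbors lies on exactly one edge of $F$, namely its edge to $v$. Let $u$ be one of them. The other neighbor of $u$, if there is one, is poor, so it contributes at most $2$ to~\eqref{key}, by~(b). Since $a+b\le\Delta-r$ and $b\le5-2r$, the left side of~\eqref{key} is at most
\[
2+r\Delta+(a-1)+2b\;\le\;(r+1)\Delta+3(2-r)\;\le\;3\Delta,
\]
a contradiction.

\medskip\noindent
\textbf{Conclusion.} Large poor vertices keep their degree, and small vertices gain $1$. So every leaf ends with charge $2$, and every other vertex with charge at least $3$. If $G$ has $n$ vertices, $m$ edges and $\ell$ leaves, then $2m\ge3(n-\ell)+2\ell$, that is,
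\[
2(m-\ell)\ge3(n-\ell).
\]
By~(a), the neighbor of a leaf is large. Deleting the leaves therefore gives a nonempty graph with $n-\ell$ vertices and $m-\ell$ edges. Its average degree is at least $3$, contrary to $\mad(G)<3$. \qed

\section{The subcubic theorem}\label{sec:cubic}

For $\Delta=3$, Corollary~\ref{cor} gives ten colors. This is best possible under the hypothesis $\mad(G)<3$: in $K_{3,3}$ with one edge subdivided, all ten edges see each other. For planar graphs of girth at least $6$, one color can be saved.

\begin{theorem}[\cite{HLSS}]\label{cubic}
Every planar graph $G$ of girth at least $6$ and maximum degree at most $3$ satisfies $\chi'_s(G)\le9$.
\end{theorem}

The girth condition was weakened in~\cite{HMRV} and removed in~\cite{KLRSWY}. Our proof uses essentially the configurations of~\cite{HLSS} and some of its color exchanges. The new point is that one observation, (R) below, handles all the configurations around a vertex of degree $2$. It also removes the case analysis for hexagons.

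\begin{proof}
Let $G$ be a counterexample with the fewest vertices. It is connected. Its minimum degree is at least $2$, since a pendant edge sees at most six edges.

Let $v_0$ be any vertex of degree $2$, with incident edges $e$ and $e'$, and let $H=G-v_0$. Each of $e,e'$ sees at most eight edges of $H$. So any strong $9$-edge-coloring of $H$ leaves a color available for each of them. As it cannot be extended to $G$, each has exactly one available color, and it is the same for both. Thus:
\begin{itemize}
\item[(R)] \emph{In every strong $9$-edge-coloring of $H$, the edges $e$ and $e'$ see the same eight colors, and neither sees a color twice.}
\end{itemize}
Fix such a coloring $c$, which exists by minimality.

\medskip\noindent
\textbf{Claim 1.} \emph{Let $v_0v_1v_2v_3$ be a path, and put $x=v_1v_2$ and $y=v_2v_3$. Then $y$ sees eight colors, and it sees the color $c(x)$ on an edge other than $x$. Moreover, $v_1,v_2,v_3$ have degree $3$.}

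Say $e=v_0v_1$. Then $e$ sees both $x$ and $y$, whereas $e'$ sees $x$ but, by the girth condition, not $y$. If $y$ saw at most seven colors, we could recolor it. Its old color would then be seen by $e'$ but not by $e$, contrary to~(R).

Every edge of $H$ other than $y$ that is seen by $x$ is also seen by $e$ or by $y$, and so does not have color $c(y)$. Hence, if $y$ saw $c(x)$ only on $x$, we could exchange the colors of $x$ and $y$. The old color of $x$ would then be seen by $e$ but not by $e'$, again contrary to~(R).

It follows that $y$ sees at least nine edges of $H$. If $v_3$ had degree $2$, then $y$ would see at most $2+3+3=8$. Finally, $v_1$ and $v_2$ have degree $3$ because $e$ sees eight edges of $H$.

\medskip\noindent
\textbf{Claim 2.} \emph{The vertex $v_0$ lies on no $6$-cycle.}

Suppose that $v_0v_1\dots v_5$ is a cycle. It has no chord. Put $e_i=v_{i-1}v_i$ for $1\le i\le6$, where $v_6=v_0$; thus $\{e_1,e_6\}=\{e,e'\}$. By Claim~1, each $v_i$ with $1\le i\le5$ lies on a third edge $p_i=v_iu_i$. Let $O_i$ be the set of the at most two other edges at $u_i$. The edges of $H$ seen by each $e_i$ are as follows.
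\[
\begin{array}{ll@{\qquad}ll}
e_1:& e_2,e_3,e_5,\ p_1,p_2,p_5,\ O_1 &
e_6:& e_2,e_4,e_5,\ p_1,p_4,p_5,\ O_5\\
e_2:& e_3,e_4,\ p_1,p_2,p_3,\ O_1,O_2 &
e_5:& e_3,e_4,\ p_3,p_4,p_5,\ O_4,O_5\\
e_3:& e_2,e_4,e_5,\ p_1,p_2,p_3,p_4,\ O_2,O_3 &
e_4:& e_2,e_3,e_5,\ p_2,p_3,p_4,p_5,\ O_3,O_4
\end{array}
\]
Write $c_i=c(e_i)$ for $2\le i\le5$. We use the table, (R), and the fact that $c$ is strong.
\begin{itemize}
\item Exchanging the colors of $e_3$ and $e_4$ would make $c_3$ seen by $e_6$ but not by $e_1$, so the result is not strong. Reversing the cycle if necessary, we may assume that $e_3$ sees an edge of color $c_4$ other than $e_4$. That edge is seen by neither $e_4$ nor $e_6$, so it lies in $O_2$.
\item Recoloring $e_2$ with $c_5$ would make $e_1$ see $c_5$ twice. So $e_2$ sees an edge of color $c_5$, necessarily other than $e_5$. That edge is seen by neither $e_5$ nor $e_1$, so it lies in $O_2$.
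\item By Claim~1, $e_3$ sees an edge of color $c_2$ other than $e_2$. That edge is seen by neither $e_2$ nor $e_6$, so it lies in $O_3$. The same argument in the other direction around the cycle shows that $c_5$ appears in $O_3$.
\end{itemize}
The colors $c_2,c_4,c_5$ are distinct, since $e_6$ sees $e_2,e_4,e_5$. Therefore $c(O_2)=\{c_4,c_5\}$ and $c(O_3)=\{c_2,c_5\}$. So $e_3$ sees only the colors of the seven edges $e_2,e_4,e_5,p_1,p_2,p_3,p_4$, contrary to Claim~1.

\medskip\noindent
\textbf{Conclusion.} Embed $G$ in the plane, with $\varphi$ faces, and let $t$ be the number of vertices of degree $3$. Euler's formula gives $\varphi=2+t/2$. Since $G$ has no leaves, the boundary walk of a face never backtracks. Hence it has length $k\ge6$, any three consecutive edges on it form a path, and it is a cycle if $k=6$.

If $k=6$, the walk visits six vertices of degree $3$, by Claim~2. If $k\ge7$, it makes at least $3k/4>5$ visits to vertices of degree $3$, because by Claim~1 each visit to a vertex of degree $2$ is followed by three such visits. Summing over all faces gives $3t\ge6\varphi=12+3t$, a contradiction.
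\end{proof}

\end{document}
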